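\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\BR}{\mathsf{BR}^{(N)}}

\title{Traps and Best-Response Dynamics in Random Games: A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a game with $N$ players, two strategies per player, and i.i.d.\ payoffs that tie with probability $\alpha$.
Amiet, Collevecchio, Scarsini, and Zhong proved that, for $0<\alpha<2^{3/4}-1$, the probability that best-response dynamics fails to reach a pure Nash equilibrium is summable in $N$.
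We give a self-contained proof of about one page, with an explicit exponential bound.
Small traps are excluded by a union bound, and large traps by redrawing the edges that leave a single vertex.
No giant component and no estimate on the number of equilibria are needed.
A short additional argument recovers convergence for every $\alpha\in(0,1)$, a result of Collevecchio, Nguyen, and Zhong.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

In best-response dynamics (BRD), players take turns at random to improve their own payoffs.
The process stops if it arrives at a pure Nash equilibrium (PNE).
It may instead fall into a \emph{trap}, a set of strategy profiles in which it circulates forever.
Drawing the payoffs at random is a way to ask which outcome is typical.

\citet{ACSZ} answered this question for games with many players and two strategies each.
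Their main convergence theorem (Theorem~3.4 in the arXiv version) says that BRD reaches a PNE, outside an event of summable probability, when the probability $\alpha$ of a tie lies in $(0,2^{3/4}-1)$.
Their proof couples the game with bond percolation on the hypercube and imports three theorems of \citet{MSW} on the components of that percolation.
It then derives a central limit theorem for the number of PNE and shows that some PNE lies in the giant component.

\subsection{Our contribution}

We prove the convergence theorem without any of these steps.
The difficulty lies in large traps, whose possible shapes are too numerous for a direct union bound.
We deal with them through the inequality
\begin{equation}\label{eq:intro}
\Expect\Bigg[\sum_{T\text{ trap}}|T|^{2}\Bigg]\le\left(\frac{4}{1+\alpha}\right)^{N}.
\end{equation}
Its proof takes two paragraphs.
Suppose that the profiles $s$ and $t$ lie in the same trap, and turn $t$ into a PNE by redrawing the edges that leave it.
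Then $t$ becomes the \emph{only} PNE accessible from $s$.
For different $t$ these outcomes are mutually exclusive, so their probabilities add up to at most one.

A trap that fills most of the cube contributes about $4^{N}$ to the sum in \eqref{eq:intro}.
Hence such traps are exponentially unlikely as soon as $\alpha>0$.
All smaller traps are covered by a union bound, in which the threshold $2^{3/4}-1$ comes from traps with four vertices.

\subsection{Related work}

\citet{CNZ} extended the convergence theorem to all $\alpha\in(0,1)$ and to a wide class of nearest-neighbor processes.
Theorem~\ref{th:all} below is their result in the special case of BRD, and we claim priority neither for it nor for the conditioning used to prove it.
For games without ties, \citet{JSST} showed that typically every non-equilibrium profile can reach every PNE.
Adapting the method of \citet{MSW}, they connect the vertices of typical degree into a giant strongly connected component.
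\citet{JSST2} treat games with many strategies.
These connectivity arguments give more information than ours, but the convergence theorem does not require it.
Traps are the non-singleton sink equilibria of \citet{GMV}.

Our union bound is the classical one from the study of connectivity of random subgraphs of the cube; see \citet{ES} and \citet[Chapter~14]{Bol}.
It uses a standard weak form of the edge-isoperimetric inequality \citep{Harper,Hart}, whose usual proof we include.
Forcing a local event by redrawing a few variables is also a familiar device, for instance in the coupling approach to Poisson approximation \citep{BHJ}.
What we have not seen elsewhere is inequality \eqref{eq:intro} and its use in place of the giant component.

\subsection{Organization of the paper}

Section~\ref{se:BRD} describes the model and states the theorems.
Section~\ref{se:traps} bounds the size of traps and contains all the work needed for the main theorem.
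The theorems are deduced in Section~\ref{se:proofs}, and Section~\ref{se:conclusions} lists two questions.

\section{Best-response dynamics}\label{se:BRD}

The strategy profiles are the vertices of the hypercube $\{0,1\}^{N}$.
The payoff of player $i$ at the profile $s$ is $Z_{i}^{s}$, and these random variables are i.i.d., with a law that does not depend on $N$.
Let $\alpha$ be the probability that two of them are equal, and put
\[
\beta=\frac{1-\alpha}{2},\qquad q=1-\beta=\frac{1+\alpha}{2}.
\]
Throughout, $\alpha\in(0,1)$ is fixed, so that $1/2<q<1$.

If $s$ and $t$ differ only in coordinate $i$ and $Z_{i}^{s}<Z_{i}^{t}$, we draw an \emph{arrow} $s\to t$.
Each payoff is involved in exactly one edge of the cube.
The edges are therefore independent: each carries either of its two possible arrows with probability $\beta$, and is a \emph{tie} with probability $\alpha$.
Call the resulting random graph $G$.
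A vertex is a PNE if no arrow leaves it, which happens with probability $q^{N}$.
A vertex $t$ is \emph{accessible} from $s$ if a path of arrows, possibly of length zero, leads from $s$ to $t$.

The process $\BR$ starts at $(0,\dots,0)$.
At each step it follows an arrow chosen uniformly among those that leave its current position.
If there is none, it stays put forever, and we say that it \emph{converges} to that PNE.

\begin{definition}
A set of vertices is \emph{closed} if no arrow leaves it.
A \emph{trap} is a closed set of at least two vertices, each accessible from all the others.
\end{definition}

Distinct traps are disjoint, and every trap is a connected subset of the cube.
A trap contains a directed cycle.
Since no edge carries two arrows and the cube has no triangles, it has at least four vertices.
Given $G$, the process $\BR$ is a finite Markov chain whose closed communicating classes are the traps and the single PNE.
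So, almost surely, it either converges to a PNE or enters a trap.

\begin{theorem}[Convergence of $\BR$; \citealp{ACSZ}]\label{th:main}
If $0<\alpha<2^{3/4}-1$, then, for all large $N$,
\begin{equation}\label{eq:main}
\Prob(G\text{ has a trap})\le 512\,N^{8}\left(\frac{(1+\alpha)^{4}}{8}\right)^{N}+\frac{4^{\sqrt N}}{(1+\alpha)^{N}}.
\end{equation}
In particular,
\[
\sum_{N=1}^{\infty}\Prob\big(\BR\text{ does not converge to a PNE}\big)<\infty.
\]
\end{theorem}

The upper bound on $\alpha$ is equivalent to $2q^{4}<1$, and also to the condition $\lfloor-1/\log_{2}q\rfloor\le3$ of the original statement.

\begin{remark}\label{re:sharp}
Above the threshold, traps do exist.
Consider the $2^{N-3}$ squares $\{0,1\}^{2}\times\{z\}$, where $z\in\{0,1\}^{N-2}$ has an even number of ones.
No edge meets two of them, so they are traps independently, each with probability $2\beta^{4}q^{4(N-2)}$.
If $2q^{4}>1$, then at least one is a trap with probability tending to one.
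\end{remark}

The dynamics nevertheless avoids these traps.

\begin{theorem}[Arbitrary probability of ties; \citealp{CNZ}]\label{th:all}
For every $\alpha\in(0,1)$ there is $c>0$ such that, for all large $N$,
\[
\Prob\big(\BR\text{ does not converge to a PNE}\big)\le e^{-cN}.
\]
\end{theorem}

\section{The size of traps}\label{se:traps}

We begin with inequality \eqref{eq:intro}.

\begin{proposition}\label{pr:redraw}
For every $N$, we have $\Expect\big[\sum_{T\text{ trap}}|T|^{2}\big]\le(2/q)^{N}$.
\end{proposition}

\begin{proof}
Fix two vertices $s,t$, possibly equal, and let $U_{s,t}$ be the event that $t$ is the one and only PNE accessible from $s$.
Obtain $G'$ from $G$ as follows: independently, each arrow that leaves $t$ is reversed with probability $\beta/q$ and is replaced by a tie with probability $\alpha/q$.
In $G'$ the edges are still independent, and each edge at $t$ has its original law conditioned on not pointing away from $t$.
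Thus $G'$ is distributed as $G$ conditioned on $t$ being a PNE.

Suppose that $s$ and $t$ lie in the same trap $T$ of $G$.
Then the following hold in $G'$.
\begin{itemize}
\item The vertex $t$ is accessible from $s$, because a shortest path of arrows from $s$ to $t$ in $G$ uses no arrow that leaves $t$.
\item The set $T$ is closed, because every new arrow ends at $t$.
\item The only PNE in $T$ is $t$, because every other vertex of $T$ keeps its outgoing arrows.
\end{itemize}
So $U_{s,t}$ occurs in $G'$, and therefore
\[
\Prob(s\text{ and }t\text{ lie in the same trap})\le\Prob(U_{s,t}\mid t\text{ is a PNE})\le q^{-N}\,\Prob(U_{s,t}).
\]
Now sum over all pairs $(s,t)$.
The left side adds up to $\Expect\big[\sum_{T}|T|^{2}\big]$.
For each of the $2^{N}$ choices of $s$ the events $U_{s,t}$ are disjoint, so the right side adds up to at most $2^{N}q^{-N}$.
\end{proof}

The union bound needs two textbook facts about the cube.

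\begin{lemma}\label{le:cube}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] A given vertex belongs to at most $N^{2k}$ connected sets of size $k$.
\item[(b)] At least $k(N-\log_{2}k)$ edges join any set of size $k$ to its complement.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a set is the range of a walk of $2(k-1)$ steps from the given vertex, obtained by going around a spanning tree.

(b) We show by induction that the set spans at most $\frac12k\log_{2}k$ edges.
This is clear for $k=1$.
Otherwise some coordinate splits the set into parts of sizes $1\le a\le b$, with at most $a$ edges between them.
Since $\log_{2}(1+x)\ge x$ on $[0,1]$,
\[
k\log_{2}k-a\log_{2}a-b\log_{2}b=a\log_{2}(1+b/a)+b\log_{2}(1+a/b)\ge2a,
\]
which is the induction step.
\end{proof}

\begin{proposition}\label{pr:size}
Fix an integer $m\ge4$. For all large $N$,
\[
\Prob(G\text{ has a trap of size at least }m)\le 2m^{m}N^{2m}(2q^{m})^{N}+4^{\sqrt N}(2q)^{-N}.
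\]
\end{proposition}

\begin{proof}
Put $K=2^{N-\sqrt N}$.
By Proposition~\ref{pr:redraw} and Markov's inequality, a trap of size greater than $K$ exists with probability at most $(2/q)^{N}K^{-2}=4^{\sqrt N}(2q)^{-N}$.

A trap is connected and closed, and each boundary edge of a fixed set fails to point outward with probability $q$.
By Lemma~\ref{le:cube}, a trap of size $k$ therefore exists with probability at most
\[
a_{k}=2^{N}N^{2k}q^{k(N-\log_{2}k)}.
\]
On $[1,K]$ the function $x(N-\log_{2}x)$ has derivative at least $\sqrt N-2$.
Hence, for large $N$, we have $a_{k+1}/a_{k}\le N^{2}q^{\sqrt N-2}\le1/2$ whenever $k+1\le K$.
Using $q\ge1/2$, we conclude that
\[
\sum_{m\le k\le K}a_{k}\le2a_{m}\le2m^{m}N^{2m}(2q^{m})^{N}.\qedhere
\]
\end{proof}

\section{Proofs}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every trap has at least four vertices, so Proposition~\ref{pr:size} with $m=4$ gives \eqref{eq:main}.
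Both terms decay exponentially, since $2q^{4}<1<2q$.
When $G$ has no trap, $\BR$ converges to a PNE almost surely.
\end{proof}

This completes the proof of the main theorem.
The rest of the section concerns only the extension to larger $\alpha$.
The idea is that the process is exponentially less likely to enter a small trap at a vertex $w$ than to stop at $w$.

\begin{proof}[Proof of Theorem~\ref{th:all}]
Fix $m\ge4$ with $2q^{m}<1$, and let $\mathcal S$ be the family of connected sets $S$ with $2\le|S|<m$.
By Proposition~\ref{pr:size}, it suffices to show that $\BR$ enters a trap belonging to $\mathcal S$ with exponentially small probability.

Let $Y_{u}$ be the number of edges at $u$ that do not point towards $u$.
It is binomial with parameters $N$ and $q$, so
\[
\Expect\big[(\alpha/2)^{Y_{u}}\big]=(\beta+q\alpha/2)^{N}=2^{-N}(1-\alpha\beta)^{N}.
\]
Choose $\varepsilon>0$ with $(2/\alpha)^{\varepsilon}(1-\alpha\beta)<1$, and let $F$ be the event that $Y_{u}\ge\varepsilon N+m$ for all $u$.
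Markov's inequality and a union bound show that
\[
\Prob(F^{c})\le(2/\alpha)^{\varepsilon N+m}(1-\alpha\beta)^{N},
\]
which is exponentially small.

Fix $S\in\mathcal S$ and $w\in S$.
Let $\mathcal G$ be the $\sigma$-algebra generated by the events $\{x\to y\}$ with $x\notin S$.
For $u\in S$, let $Y_{u}^{S}$ be the number of edges between $u$ and the complement of $S$ that do not point towards $u$.
The event $F_{S}=\{Y_{u}^{S}\ge\varepsilon N\text{ for all }u\in S\}$ belongs to $\mathcal G$ and contains $F$.

Given $\mathcal G$, the edges remain independent.
Those inside $S$ have their original law.
Each edge counted by some $Y_{u}^{S}$ is a tie with probability $r=\alpha/q<1$, and otherwise points out of $S$.
Hence
\[
\Prob(S\text{ is closed}\mid\mathcal G)=\prod_{u\in S}r^{Y_{u}^{S}},
\qquad
\Prob(w\text{ is a PNE}\mid\mathcal G)\ge q^{m}r^{Y_{w}^{S}}.
\]
As $S$ contains a vertex other than $w$, on $F_{S}$ the first probability is at most $q^{-m}r^{\varepsilon N}$ times the second.

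Let $H$ be the event that $\BR$ visits $S$ and that its first visit is at $w$.
The probability $h=\Prob(H\mid G)$ depends only on the arrows that start outside $S$, so it is $\mathcal G$-measurable.
Consequently,
\begin{align*}
\Prob(H\cap F\cap\{S\text{ is closed}\})
&\le\Expect\big[h\,\mathbf 1_{F_{S}}\,\Prob(S\text{ is closed}\mid\mathcal G)\big]\\
&\le q^{-m}r^{\varepsilon N}\,\Prob(H\cap\{w\text{ is a PNE}\})\\
&\le q^{-m}r^{\varepsilon N}\,\Prob(\BR\text{ converges to }w).
\end{align*}
By Lemma~\ref{le:cube}(a), each $w$ belongs to at most $mN^{2m}$ members of $\mathcal S$.
Moreover, the events $\{\BR\text{ converges to }w\}$ are disjoint.
Summing over $S$ and $w$ gives
\[
\Prob(\BR\text{ enters a trap belonging to }\mathcal S)\le\Prob(F^{c})+mN^{2m}q^{-m}r^{\varepsilon N}.\qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{se:conclusions}

The convergence theorem follows from one resampling inequality and one union bound.
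The existence of a PNE comes out as a consequence, since a game without traps must have one.
The other results of \citet{ACSZ}, on the number of PNE and on which of them are accessible, are neither used nor reproved here.

Two questions remain.
First, the second term in \eqref{eq:main} dominates when $\alpha$ is small, and we do not expect it to be sharp.
Can traps of four vertices be shown to determine the exponential rate throughout $0<\alpha<2^{3/4}-1$ by an equally short argument?
Second, with three or more strategies, making $t$ a PNE can remove best-response arrows that leave other vertices.
Is there a version of Proposition~\ref{pr:redraw} for such games?

\section{List of symbols}

\noindent
\begin{tabular}{p{.12\textwidth}p{.8\textwidth}}
$\BR$ & best-response dynamics started at $(0,\dots,0)$\\
$G$ & the hypercube with its random arrows and ties\\
$K$ & cutoff $2^{N-\sqrt N}$ between small and large traps\\
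$N$ & number of players\\
$q$ & $1-\beta$, the probability that a given arrow is absent\\
$U_{s,t}$ & event that $t$ is the one and only PNE accessible from $s$\\
$Z_{i}^{s}$ & payoff of player $i$ at the profile $s$\\
$\alpha$ & probability of a tie\\
$\beta$ & $(1-\alpha)/2$, the probability that a given arrow is present
\end{tabular}

\end{document}
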